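\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\gap}{\par\vspace{3mm}\noindent}

\begin{document}

\title{Rotation Equivariant Minkowski Valuations\\ that Preserve Polytopes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Schneider and Schuster determined the continuous, translation invariant and rotation equivariant Minkowski valuations on $\R^n$, $n\ge 3$, that send polytopes to polytopes. We give a short proof of their theorem. The operator is not split into homogeneous parts. Instead, we compute the length of one edge of the image of a simplex by elementary dissections.
\end{abstract}

\section{Introduction and Main Results}

We write $\K^n$ for the set of non-empty compact convex subsets of $\R^n$, with the Hausdorff metric, and $\mathcal{P}^n$ for the set of polytopes in $\K^n$. The support function of $K\in\K^n$ is $h(K,\cdot)$. For $\dim K\le k$, the $k$-dimensional volume of $K$ is $V_k(K)$, with $V_0=1$. The volumes of the shadows of $K$ are recorded by its {\em projection body} $\Pi K$:
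\[ h(\Pi K,u)=V_{n-1}(K|u^\perp),\qquad u\in S^{n-1}. \]

A map $\Phi$ on $\K^n$ or $\mathcal{P}^n$ is a {\em valuation} if $\Phi(K\cup M)+\Phi(K\cap M)=\Phi K+\Phi M$ whenever $K\cup M$ is convex. It is a {\em Minkowski valuation} if its values are convex bodies and $+$ is Minkowski addition. It is {\em rotation equivariant} if it commutes with $SO(n)$.

By a theorem of Ludwig \cite{Lud05}, the continuous, translation invariant and $SL(n)$ contravariant Minkowski valuations are the multiples of $\Pi$. If only rotation equivariance is required, there are many more. Two of them are
\[ \I K=K-s(K)\qquad\mbox{and}\qquad(-\I)K=-K+s(K), \]
where $s(K)=n\int_{S^{n-1}}h(K,u)u\,{\rm d}u$ is the Steiner point and ${\rm d}u$ is the invariant probability measure. Schneider and Schuster \cite[Theorem 1]{SS06} found that these three operators generate all those which preserve polytopes.

\gap{\bf Theorem 1.} {\em Let $n\ge3$, and let $\Phi:\K^n\to\K^n$ be a continuous, translation invariant, rotation equivariant Minkowski valuation with $\Phi(\mathcal{P}^n)\subseteq\mathcal{P}^n$. Then there are $c_1,c_2,c_3\ge0$ such that}
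\[ \Phi=c_1\Pi+c_2\I+c_3(-\I). \]

The purpose of this note is to give a simpler proof. At no extra cost, it works under a weaker assumption.

\gap{\bf Theorem 2.} {\em In Theorem 1, the assumption $\Phi(\mathcal{P}^n)\subseteq\mathcal{P}^n$ can be replaced by the following: for each $k\in\{0,\dots,n\}$ there is a $k$-dimensional convex body $K$ such that $\Phi K$ and $\Phi(-K)$ are polytopes.}

\gap The proof in \cite{SS06}, which is the only earlier one known to us, starts from McMullen's homogeneous decomposition \cite{McM77} of $h(\Phi K,u)$. Degree one is handled by Schneider's results on endomorphisms \cite{Sch74}, and degree $n-1$ by theorems of McMullen \cite{McM80} and Schuster \cite{Schu07}. The degrees in between are removed one at a time with the theorems of Klain \cite{Kla95} and Schneider \cite{Sch96} on simple valuations. Much of the work arises because the homogeneous parts need not be support functions. Parapatits and Wannerer \cite{PW13} and, in the rotation equivariant case, Dorrek \cite{Dor17} later showed that this obstacle is real. There is now also a general theory of integral representations for such operators, see \cite{SW18,BHO24,BO26}, which our proof does not use.

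Of the classification theorems quoted in \cite{SS06} we keep two classical ones, Klain's characterization of volume and Schneider's characterization of the Steiner point. The first gives $\Phi K+\Phi(-K)$ and thereby shows where $\Phi P$ can have edges. The length of the edge of $\Phi P$ in a fixed position is then a non-negative valuation which vanishes on most polytopes $P$. Our main step, Lemma 6, computes every such valuation on generic simplices by gluing pyramids. The Steiner point serves only to fix a translation at the end.

\gap{\bf Remarks.} Three ingredients are taken from \cite{SS06}: the conflict between rotational symmetry and having finitely many vertices, the view of $\Phi P$ as a summand of $\Phi P+\Phi(-P)$ for $P$ in general position (used there in degree $n-1$), and the treatment of translations. Describing summands by edge lengths goes back to Shephard \cite{She63}. The functional $\ell$ below is one of the frame functionals of McMullen's polytope algebra \cite{McM89}.

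In Theorem 2, the body $\Phi(-K)$ is in fact congruent to $\Phi K$. This follows from rotation equivariance unless $\dim K=n$ is odd. In that case it can be read off from the representation in \cite[Theorem 2]{SW18}, which is $O(n)$ equivariant. With this observation, which is not needed below, Theorem 2 also covers the relaxed assumption mentioned after Theorem 1 in \cite{SS06}.

\section{Results on even and on non-negative valuations}

From now on, $n\ge3$. For standard facts we refer to \cite{Sch14}. In particular, summands of polytopes are polytopes, and the face $F(K,u)$ with outer normal vector $u$ satisfies $F(K+M,u)=F(K,u)+F(M,u)$. Square brackets denote convex hulls. A valuation is {\em even} if it has the same value at $K$ and $-K$, and {\em simple} if it vanishes on bodies without interior points. These are the two theorems that we quote.

\gap{\bf Lemma 1} (Klain \cite{Kla95}). {\em Every continuous, translation invariant, even and simple valuation $\K^k\to\R$ is a multiple of $V_k$.}

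\gap{\bf Lemma 2} (Schneider \cite[Satz 2]{Sch72}). {\em The only continuous valuation $\K^n\to\R^n$ that commutes with translations and rotations is $s$.}

\gap Lemma 1 quickly settles the even case.

\gap{\bf Lemma 3.} {\em Let $\Theta:\K^n\to\K^n$ be an even, continuous, translation invariant, rotation equivariant Minkowski valuation. Suppose that for each $k\in\{0,\dots,n\}$ it maps some $k$-dimensional body to a polytope. Then there are $c,c'\ge0$ with}
\[ \Theta K=c\,(K+(-K))+c'\,\Pi K\qquad\mbox{for }K\in\K^n. \]

\noindent{\em Proof.} We construct operators $\Theta_0,\dots,\Theta_n$ such that $\Theta=\Theta_0+\dots+\Theta_k$ on bodies of dimension at most $k$. Here $\Theta_1$ will be a non-negative multiple of $K\mapsto K+(-K)$, $\Theta_{n-1}$ a non-negative multiple of $\Pi$, and all the others will be $\{0\}$.

Let $0\le k\le n$, suppose that $\Theta_i$ has been found for $i<k$, and let $E$ be a $k$-dimensional subspace. By Lemma 1, applied in $E$ (or trivially, if $k=0$), there is a function $f$ with
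\[ h(\Theta K,u)-\sum_{i<k}h(\Theta_iK,u)=V_k(K)f(u)\qquad\mbox{for }K\subset E,\ u\in\R^n. \]
Since $\Theta_i$ is homogeneous of degree $i$, we have $f=\lim_{\lambda\to\infty}\lambda^{-k}h(\Theta(\lambda C),\cdot)$ for every unit cube $C$ of $E$. So $f$ is the support function of a convex body $L$, which is invariant under the group $\Gamma$ of rotations preserving $E$, and
\[ \Theta K=\sum_{i<k}\Theta_iK+V_k(K)L\qquad\mbox{for }K\subset E. \]
By assumption, $L$ is a summand of a polytope. Hence it is a polytope, and its vertices have finite $\Gamma$-orbits. They can therefore have a non-zero component in $E$, or in $E^\perp$, only if that subspace is a line.

Thus $L=\{0\}$ unless $k=1$ or $k=n-1$. In these two cases, $L$ is a possibly degenerate segment in the line $E$ or $E^\perp$, respectively. It is centered at $0$, since an element of $\Gamma$ reverses this line. In every case, $V_k(K)L=\Theta_kK$ for $K\subset E$, with $\Theta_k$ of the required form. As every body of dimension at most $k$ can be moved into $E$, the induction is complete. \hfill$\Box$

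\gap The rest of this section is elementary and concerns only polytopes. Let $e_1,\dots,e_n$ be the standard basis. We call $e_n$ {\em vertical}, $e_n^\perp$ {\em horizontal}, and $x_n$ the {\em height} of $x$. Write $x\prec y$ if $(x_1,\dots,x_{n-1})$ is lexicographically smaller than $(y_1,\dots,y_{n-1})$. The $\prec$-maximal points of a polytope $P$ form its {\em front face}, and the $\prec$-minimal points form its {\em rear face}. Each of these faces is a point or a vertical segment. We put
\[ \ell(P)=\mbox{length of the front face of }P,\qquad A(P)=V_{n-1}(F(P,e_n)). \]
Thus $\ell(P),\ell(-P),A(P),A(-P)$ measure the front, rear, top and bottom faces of $P$. We call $P$ {\em negligible} if all four numbers are zero.

The front face is obtained by applying $F(\cdot,e_1),\dots,F(\cdot,e_{n-1})$ in turn. Hence $\ell(\lambda P+Q)=\lambda\ell(P)+\ell(Q)$ for $\lambda\ge0$. Since $\Pi P$ is the finite sum $\frac12\sum_{v\in S^{n-1}}V_{n-1}(F(P,v))\,[-v,v]$, it follows that
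\begin{equation}\label{pi}
\ell(\Pi P)=A(P)+A(-P).
\end{equation}
The next two lemmas are well known; we include their short proofs.

\gap{\bf Lemma 4.} {\em If $P,Q\in\mathcal{P}^n$ satisfy $\ell(\vartheta P)=\ell(\vartheta Q)$ for all $\vartheta\in SO(n)$, then $P$ is a translate of $Q$.}

\gap{\em Proof.} Each vertex of $P+Q$ is uniquely a sum $x+y$ of vertices $x$ of $P$ and $y$ of $Q$. Let $F(P+Q,u)$ be an edge, where $u\in S^{n-1}$. Some rotation takes $u$ to $e_1$ and makes this edge vertical, so its summands $F(P,u)$ and $F(Q,u)$ have equal lengths. Therefore $x-y$ has the same value at both ends of the edge. As the edge graph is connected, $x-y$ is a constant vector $t$, and $P=Q+t$. \hfill$\Box$

\gap{\bf Lemma 5.} {\em A non-negative, translation invariant, simple valuation $m$ on the polytopes of $\R^k$ is a multiple of $V_k$.}

\gap{\em Proof.} The function $m$ is additive under cuts by hyperplanes, and hence monotone. If $\gamma=m([0,1]^k)$, each cube of the grid of mesh $1/N$ has the value $\gamma N^{-k}$. So $m(P)$ lies between $\gamma$ times the total volume of the cubes contained in $P$ and $\gamma$ times that of the cubes meeting $P$. Let $N\to\infty$. \hfill$\Box$

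\gap We come to the main step. An $n$-simplex is called {\em generic} if no two of its edges have orthogonal directions.

\gap{\bf Lemma 6.} {\em Let $\mu:\mathcal{P}^n\to[0,\infty)$ be a translation invariant valuation that vanishes on negligible polytopes. Then there are $a,b,\alpha,\beta\ge0$ such that every generic simplex $T$ satisfies}
\begin{equation}\label{mu}
\mu(T)=a\,\ell(T)+b\,\ell(-T)+\alpha A(T)+\beta A(-T).
\end{equation}

\noindent{\em Proof.} Let $G$ be a polytope, and let $p,q$ be points outside its affine hull such that $[p,q]$ meets $G$. The pyramids $[G,p]$ and $[G,q]$ have union $[G,p,q]$ and intersection $G$, so
\begin{equation}\label{glue}
\mu[G,p]+\mu[G,q]=\mu[G,p,q]+\mu(G).
\end{equation}
We use this identity twice.

\vspace{2mm}
(a) {\em Horizontal facets.} Let $G$ be a polytope in a horizontal hyperplane. Call a point $p$ {\em admissible} if it is lower than $G$ and lies on no vertical line through a vertex of $G$. We claim that $\mu[G,p]$ has the same value $m(G)$ for all admissible $p$.

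If $\dim G<n-1$, then $[G,p]$ is negligible, and the value is $0$. Let $\dim G=n-1$, and let $p,p'$ be admissible. Choose $q$ higher than $G$, and so close to a relative interior point of $G$ that $[p,q]$ and $[p',q]$ meet $G$. In doing so, avoid the vertical lines through $p$, $p'$ and the vertices of $G$. Then $[G,p,q]$ and $[G,p',q]$ have no vertical edges, and their top and bottom faces are points. So they are negligible, and (\ref{glue}) gives
\[ \mu[G,p]=\mu(G)-\mu[G,q]=\mu[G,p'], \]
as claimed.

Finitely many polytopes in a horizontal hyperplane have a common admissible point, so $m$ is a valuation on that hyperplane. It is simple, non-negative and invariant under all translations. By Lemma 5, $m=\alpha V_{n-1}$ with a constant $\alpha\ge0$.

\vspace{2mm}
(b) {\em Vertical edges.} Let $G=[x,y]$ be a vertical segment, $x\ne y$. Let $\mathcal{S}(G)$ be the set of simplices of dimension at least two that have front face $G$ and vertices of pairwise different heights. No other edge of such a simplex is parallel to $G$, so its rear face is a point. We claim that $\mu$ has a constant value $m(G)$ on $\mathcal{S}(G)$.

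Let $T\in\mathcal{S}(G)$ with $\dim T\ge3$, let $p\notin G$ be a vertex of $T$, and let $T'\in\mathcal{S}(G)$ be the opposite facet. Put $q=x+\varepsilon(x-p)$, where $\varepsilon>0$ is chosen so that no vertex of $T$ has the same height as $q$. Then $p\prec x\prec q$. Hence $[T',q]$ and $[T',p,q]$ have the front face $\{q\}$, and their rear faces are those of $T'$ and $T$. Their top and bottom faces are points as well. So both are negligible. As $[p,q]$ meets $T'$ in $x$, identity (\ref{glue}) with base $T'$ gives
\[ \mu(T)=\mu(T'). \]
We may thus delete vertices outside $G$ until a triangle remains. Given two triangles $[G,p],[G,p']\in\mathcal{S}(G)$, choose a point $r\prec x$ outside their planes, with a height different from those of their vertices. This is possible since $n\ge3$. Then
\[ \mu[G,p]=\mu[G,p,r]=\mu[G,r]=\mu[G,p',r]=\mu[G,p'], \]
which proves the claim.

For a point $x$ put $m(\{x\})=0$. This equals $\mu[x,p]$ for every $p\prec x$, since non-vertical segments are negligible. Using a common apex $p$ as in (a), we see that $m$ satisfies the assumptions of Lemma 5 on a vertical line. Hence $m=aV_1$ with a constant $a\ge0$.

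\vspace{2mm}
(c) Let $T$ be generic. It cannot have both a vertical and a horizontal edge, so at most one of $\ell(T),\ell(-T),A(T),A(-T)$ is non-zero. If $A(T)>0$, then $T$ is a pyramid as in (a), and $\mu(T)=\alpha A(T)$. If $\ell(T)>0$, then $T$ belongs to some $\mathcal{S}(G)$, and $\mu(T)=a\ell(T)$. The same results for the valuation $P\mapsto\mu(-P)$ provide $\beta$ and $b$ and settle the cases $A(-T)>0$ and $\ell(-T)>0$. In the remaining case, both sides of (\ref{mu}) vanish. \hfill$\Box$

\section{Proof of Theorems 1 and 2}

It suffices to prove Theorem 2. Lemma 3, applied to $\Theta K=\Phi K+\Phi(-K)$, gives
\begin{equation}\label{even}
\Phi K+\Phi(-K)=c\,(K+(-K))+c'\,\Pi K\qquad\mbox{for }K\in\K^n.
\end{equation}
In particular, $\Phi P$ is a polytope for every polytope $P$, and we can define
\[ \mu(P)=\ell(\Phi P). \]
Since $\ell$ is Minkowski additive, $\mu$ is a non-negative, translation invariant valuation. By (\ref{even}) and (\ref{pi}), we have $\mu(P)+\mu(-P)=0$, and hence $\mu(P)=0$, for negligible $P$. So Lemma 6 applies, and $\mu$ satisfies (\ref{mu}).

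We show that $\alpha=\beta$. Take a generic simplex $T$ with $A(T)>0$. After rotating $T$ about the vertical axis, we may assume that no non-vertical edge of $\Phi T$ is orthogonal to $e_1$. Then $F(\Phi T,e_1)$ is a point or a vertical segment, so it is the front face of $\Phi T$. Let $\rho$ be the rotation that changes the signs of $x_2$ and $x_n$. It fixes $e_1$ and preserves the vertical axis, so it carries this face to the front face of $\rho\Phi T=\Phi\rho T$. It also turns $T$ upside down. Therefore
\[ \alpha A(T)=\mu(T)=\mu(\rho T)=\beta A(T). \]

Now put $\Psi=\alpha\Pi+a\I+b(-\I)$. By (\ref{pi}) and (\ref{mu}), $\ell(\Phi T)=\ell(\Psi T)$ for all generic $T$. Rotations preserve genericity and commute with $\Phi$ and $\Psi$, so Lemma 4 shows that $\Phi T$ is a translate of $\Psi T$. Since $s$ is Minkowski linear and $\Pi K=-\Pi K$, we have $s(\Psi K)=0$. Lemma 2, applied to $K\mapsto s(K)+s(\Phi K)$, gives $s(\Phi K)=0$. Hence $\Phi T=\Psi T$ for all generic $T$.

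Genericity means that finitely many non-zero polynomials in the $n+1$ vertices do not vanish. So every simplex, of any dimension, is a limit of generic ones, and by continuity $\Phi=\Psi$ on all simplices. Real valued valuations on $\mathcal{P}^n$ satisfy the inclusion-exclusion formula \cite[Section 6.2]{Sch14}. Applying it to $h(\Phi(\cdot),u)-h(\Psi(\cdot),u)$ and a triangulation, we get $\Phi=\Psi$ on $\mathcal{P}^n$. By continuity, $\Phi=\Psi$ on $\K^n$. \hfill$\Box$

\section{An Open Problem}

Schneider and Schuster \cite[Problem 2]{SS06} asked whether it is enough, in Theorem 1, that a single $n$-dimensional body be mapped to a polytope. We do not settle this. However, Section 3 uses the assumption on polytopes only through (\ref{even}). In view of the second remark in the introduction, their question is therefore equivalent to its even case.

\gap{\bf Problem.} {\em Does Lemma 3 remain true if its assumption on polytopes is made only for $k=n$?}

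\begin{thebibliography}{99}

\bibitem{BHO24} L. Brauner, G. C. Hofst\"atter and O. Ortega-Moreno, {\em The Klain approach to zonal valuations}, arXiv:2410.18651.

\bibitem{BO26} L. Brauner and O. Ortega-Moreno, {\em Convexity and area measures}, arXiv:2612.48972.

\bibitem{Dor17} F. Dorrek, {\em Minkowski endomorphisms}, Geom. Funct. Anal. {\bf 27} (2017), 466--488.

\bibitem{Kla95} D. A. Klain, {\em A short proof of Hadwiger's characterization theorem}, Mathematika {\bf 42} (1995), 329--339.

\bibitem{Lud05} M. Ludwig, {\em Minkowski valuations}, Trans. Amer. Math. Soc. {\bf 357} (2005), 4191--4213.

\bibitem{McM77} P. McMullen, {\em Valuations and Euler-type relations on certain classes of convex polytopes}, Proc. London Math. Soc. {\bf 35} (1977), 113--135.

\bibitem{McM80} P. McMullen, {\em Continuous translation invariant valuations on the space of compact convex sets}, Arch. Math. {\bf 34} (1980), 377--384.

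\bibitem{McM89} P. McMullen, {\em The polytope algebra}, Adv. Math. {\bf 78} (1989), 76--130.

\bibitem{PW13} L. Parapatits and T. Wannerer, {\em On the inverse Klain map}, Duke Math. J. {\bf 162} (2013), 1895--1922.

\bibitem{Sch72} R. Schneider, {\em Kr\"ummungsschwerpunkte konvexer K\"orper, II}, Abh. Math. Sem. Univ. Hamburg {\bf 37} (1972), 204--217.

\bibitem{Sch74} R. Schneider, {\em Equivariant endomorphisms of the space of convex bodies}, Trans. Amer. Math. Soc. {\bf 194} (1974), 53--78.

\bibitem{Sch96} R. Schneider, {\em Simple valuations on convex bodies}, Mathematika {\bf 43} (1996), 32--39.

\bibitem{Sch14} R. Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{SS06} R. Schneider and F. E. Schuster, {\em Rotation equivariant Minkowski valuations}, Int. Math. Res. Not. (2006), Art. ID 72894; arXiv:1207.7279.

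\bibitem{Schu07} F. E. Schuster, {\em Convolutions and multiplier transformations of convex bodies}, Trans. Amer. Math. Soc. {\bf 359} (2007), 5567--5591.

\bibitem{SW18} F. E. Schuster and T. Wannerer, {\em Minkowski valuations and generalized valuations}, J. Eur. Math. Soc. {\bf 20} (2018), 1851--1884; arXiv:1507.05412.

\bibitem{She63} G. C. Shephard, {\em Decomposable convex polyhedra}, Mathematika {\bf 10} (1963), 89--95.

\end{thebibliography}
\end{document}
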